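# A short proof that helpful changes move the community detection threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moitra, Perry and Wein proved that an adversary who makes only "helpful" changes to a sparse stochastic block model can make partial recovery impossible strictly above the Kesten–Stigum threshold. We give a short, self-contained proof for every average degree $k>1$. It is a single second-moment computation, whose only tools are the Cauchy–Schwarz and Hoeffding inequalities. The method also shows that the shift in the threshold does not vanish as $k\to\infty$, which answers a question from their paper.

## 1. Introduction

Fix $k>1$ and $0<\varepsilon<\frac12$, and put
$$\theta=1-2\varepsilon,\qquad \lambda=k\theta^2 .$$
In the *stochastic block model*, the vector of spins $\sigma\in\{\pm1\}^n$ is uniform. Given $\sigma$, each pair $uv$ is an edge independently with probability $\frac kn(1+\theta\sigma_u\sigma_v)$. This is the model $G(n,a/n,b/n)$ with $a=2k(1-\varepsilon)$ and $b=2k\varepsilon$.

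A *monotone adversary* [FK] sees $\sigma$ and the graph. It may delete edges between opposite spins and add edges between equal spins. We observe only the resulting graph $G$.

We say that *recovery is impossible* if $\langle\sigma,\hat\sigma\rangle/n\to0$ in probability for every estimator $\hat\sigma=\hat\sigma(G)\in\{\pm1\}^n$. Equivalently, the probability of labelling any fixed fraction greater than $\frac12$ of the vertices correctly, up to a global flip, is $o(1)$. Estimators may be randomized and may know the parameters and the adversary's rule.

### Previous results

Without an adversary, recovery is impossible for $\lambda\le1$ [MNS1], and partial recovery is possible for $\lambda>1$ [Mas, MNS2]. The main theorem of Moitra, Perry and Wein [MPW] is the following.

> For every $k>1$ there is $0<\varepsilon<\frac12$ with $\lambda>1$ for which some monotone adversary makes recovery impossible.

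Their proof (Sections 3–6 and Appendices B–C of [MPW]) has four parts:

1. a coupling of neighbourhoods in the modified graph to a modified broadcast tree;
2. non-reconstruction on that tree, using a theorem of Evans, Kenyon, Peres and Schulman [EKPS];
3. an enumeration of the graphs that the adversary could have turned into $G$;
4. an approximate Markov property for the posterior, which requires concentration estimates for that enumeration.

I know of no other proof. Later work on robust recovery, such as [DdNS, LM], quotes the result.

In the other direction, [MPW] shows that a semidefinite program withstands every monotone adversary when $a>20$ and $\lambda$ exceeds a large absolute constant. Their explicit separation from $\lambda=1$ is exponentially small in $k$. They ask (end of their Section 7.1) whether semidefinite programs achieve partial recovery against monotone adversaries for $\lambda>1+o(1)$ as $k\to\infty$.

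### What is new

The main contribution is a short proof of the following statement, which contains the theorem of [MPW].

**Theorem 1.** *For every $k>1$ there is $\Delta_k\in(0,k-1)$ such that, whenever $1\le\lambda\le1+\Delta_k$, a monotone adversary that only deletes edges makes recovery impossible.*

The whole proof is in Section 2. It uses none of the four parts above and no earlier theorem on block models or trees. Section 3, which is not needed for Theorem 1, applies the same method to answer the question of [MPW] negatively, for all algorithms.

**Theorem 2.** *There are absolute constants $\Delta>0$ and $k_0$ such that, whenever $k\ge k_0$ and $1\le\lambda\le1+\Delta$, a monotone adversary makes recovery impossible.*

### The idea

We keep the basic move of [MPW], which is to cut a path with spins $+,-,+$ or $-,+,-$. Both edges cross the partition, but the path is correct evidence that its endpoints agree.

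The new ingredient is to cut only when the middle vertex lies in a small *fixed* set $S$ of density $\gamma$, and to ignore the edges inside $S$ when deciding. Given $\sigma$, the observed graph then still consists of independent pieces, so its second moment factorizes. The cuts destroy an amount of signal of order $\gamma$. They also make the spins in $S$ easier to infer from the other spins. But that benefit can spread only along edges inside $S$, so it has order $\gamma^2$.

The second moment of the unmodified model was computed in [MNS1]. The use of second moments to rule out recovery in block models comes from [NN, BMNN]. Lemma 3 below is a version of that principle, proved with the standard device of two posterior samples.

## 2. Proof of Theorem 1

### The adversary

Let $\gamma\in(0,\frac12]$ be a small constant, chosen at the end, and assume $1\le\lambda\le1+\gamma^2$. Let $S$ consist of the first $\lfloor\gamma n\rfloor$ vertices and $U$ of the others. The *row* of $v\in S$ is its set of neighbours in $U$.

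> **Adversary.** Independently for each $v\in S$: if the row of $v$ consists of exactly two vertices, both of spin opposite to $v$, delete these two edges with probability $\theta^2$.

Let $P_\sigma$ be the law of the resulting graph given $\sigma$. We compare it with a law $Q$ that has no spins: sample $G(n,k/n)$, then erase each row of size two independently with probability
$$t=\theta^2\varepsilon^2 .$$
Define
$$K(\sigma,\tau)=\sum_G\frac{P_\sigma(G)P_\tau(G)}{Q(G)} .$$

Call $\sigma$ *balanced* if $|\sum_{u\in U}\sigma_u|\le n^{2/3}$. A uniform $\sigma$ is balanced with probability $1-o(1)$. Let $E_\eta$ be the set of pairs $(\sigma,\tau)$ of balanced vectors with $|\langle\sigma,\tau\rangle|\ge\eta n$. All error terms refer to $n\to\infty$ with $k,\theta,\gamma$ fixed, and are uniform over vertices and balanced spin vectors.

### Step 1. Reduction to a second moment

The following lemma holds for any laws $P_\sigma$ and any law $Q$ of full support.

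**Lemma 3.** *If $4^{-n}\sum_{(\sigma,\tau)\in E_\eta}K(\sigma,\tau)\to0$ for every $\eta>0$, then recovery is impossible.*

*Proof.* Let $P$ be the law of $G$. Given $G$, draw $\tau$ from the posterior law of $\sigma$, independently of $\sigma$. By Bayes' rule,
$$w(G):=\Pr\big((\sigma,\tau)\in E_\eta\mid G\big)=4^{-n}\sum_{(\sigma,\tau)\in E_\eta}\frac{P_\sigma(G)P_\tau(G)}{P(G)^2}.$$
By Cauchy–Schwarz and $w^2\le w$,
$$\Big(\sum_GP(G)w(G)\Big)^2\le\sum_G\frac{P(G)^2w(G)}{Q(G)}=4^{-n}\sum_{(\sigma,\tau)\in E_\eta}K(\sigma,\tau)\to0 .$$
So $\Pr((\sigma,\tau)\in E_\eta)\to0$ for every $\eta$. Each of $\sigma,\tau$ is uniform, hence balanced with probability $1-o(1)$. Therefore $\mathbb E\langle\sigma,\tau\rangle^2=o(n^2)$.

The matrix $\Gamma=\mathbb E[\sigma\sigma^{\top}\mid G]$ satisfies $\|\Gamma\|_F^2=\mathbb E[\langle\sigma,\tau\rangle^2\mid G]$. Thus every estimator satisfies
$$\mathbb E\langle\sigma,\hat\sigma\rangle^2=\mathbb E\,\hat\sigma^{\top}\Gamma\hat\sigma\le n\,\mathbb E\|\Gamma\|_F\le n\sqrt{\mathbb E\langle\sigma,\tau\rangle^2}=o(n^2).\qquad\blacksquare$$

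### Step 2. Computing $K$

Fix balanced $\sigma,\tau$. Put $z_u=\sigma_u\tau_u$, and let $x$ and $y$ be the averages of $z$ over $U$ and over $S$, respectively. Put
$$\kappa=(1-\gamma)k,\qquad \pi_d=e^{-\kappa}\kappa^d/d!,\qquad \mu=\kappa\theta^2=(1-\gamma)\lambda\le1 .$$
Under each of $P_\sigma$, $P_\tau$ and $Q$, the pairs inside $U$, the pairs inside $S$ and the rows are all independent. So $K$ is a product, with one factor for each such pair and one factor $K_v$ for each row.

**Pairs.** An untouched pair $uv$ has edge probabilities $p=q(1+\theta\sigma_u\sigma_v)$, $p'=q(1+\theta\tau_u\tau_v)$ and $q=k/n$ under the three laws. Its factor is
$$\frac{pp'}q+\frac{(1-p)(1-p')}{1-q}=1+\frac{(p-q)(p'-q)}{q(1-q)}=1+\frac{\lambda z_uz_v}{n-k}.$$
Apply $1+r\le e^r$ and $\sum_{u<v}z_uz_v\le\frac12(\sum_u z_u)^2$, inside $U$ and inside $S$. This gives
$$K(\sigma,\tau)\le\exp\Big(\frac{\lambda n}2\big((1-\gamma)^2x^2+\gamma^2y^2\big)+O(1)\Big)\prod_{v\in S}K_v .\tag{1}$$

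**Rows.** Fix $v\in S$ and put $\xi=z_vx$. We have $K_v=\sum_{A\subseteq U}P^v_\sigma(A)P^v_\tau(A)/Q^v(A)$, where the superscript denotes the law of the row of $v$. If no rows were modified, the pair formula would give
$$K_v=\prod_{u\in U}\Big(1+\frac{\lambda z_uz_v}{n-k}\Big)=e^{\mu\xi}+o(1).\tag{2}$$

To correct (2), consider the sets $A=\{u_1,\dots,u_d\}$ of a fixed size $d$. Write $s_i=\sigma_v\sigma_{u_i}$ and $s_i'=\tau_v\tau_{u_i}$. Suppose that
$$\binom{|U|}{d}P^v_\sigma(A)=\pi_d\,\ell(s)+o(1),\qquad\binom{|U|}{d}Q^v(A)=\pi_d\,\hat\ell(\emptyset)+o(1),\tag{3}$$
and likewise for $\tau$. Here $\ell(s)=\sum_{T\subseteq[d]}\hat\ell(T)\prod_{i\in T}s_i$ is a symmetric nonnegative function on $\{\pm1\}^d$ with $\hat\ell(\emptyset)>0$.

Choose distinct $u_1,\dots,u_d\in U$ uniformly. Up to $o(1)$ in total variation, the pairs $(s_i,s_i')$ are then independent pairs of mean-zero signs with $\mathbb E s_is_i'=\xi$. Taking expectations in this limiting law, the sets of size $d$ contribute to $K_v$, up to $o(1)$,
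$$\frac{\pi_d}{\hat\ell(\emptyset)}\,\mathbb E[\ell(s)\ell(s')]=\frac{\pi_d}{\hat\ell(\emptyset)}\sum_T\hat\ell(T)^2\xi^{|T|}\ \ge0.\tag{4}$$

For an unmodified row, (3) holds with $\ell(s)=\prod_i(1+\theta s_i)$, because balance makes the non-edges contribute a factor $e^{-\kappa}+o(1)$. Then (4) equals $\pi_d(1+\theta^2\xi)^d$, and these terms sum to $e^{\mu\xi}$. If only finitely many sizes are modified, we subtract their old contributions from (2) and add the new ones. This gives
$$K_v=f(z_vx)+o(1),\tag{5}$$
where $f(\xi)$ is the sum of (4) over all $d$. In particular, $f\ge0$ on $[-1,1]$.

Our adversary modifies only the sizes $0$ and $2$. The empty row has probability $\pi_0+t\pi_2+o(1)$ under all three laws, so its term is $\pi_0+t\pi_2$. For $d=2$, the value $\ell(-1,-1)=4\varepsilon^2$ is multiplied by $1-\theta^2$. Hence (3) holds with
$$\begin{aligned}\ell(s)&=(1+\theta s_1)(1+\theta s_2)-t(1-s_1)(1-s_2)\\&=(1-t)+(\theta+t)(s_1+s_2)+(\theta^2-t)s_1s_2 ,\end{aligned}$$
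and the term (4) is
$$\pi_2\Big(1-t+\frac{2(\theta+t)^2}{1-t}\,\xi+\frac{(\theta^2-t)^2}{1-t}\,\xi^2\Big).$$
The changes in the two constant terms cancel, so
$$f(\xi)=e^{\mu\xi}+\alpha\xi-\beta\xi^2,\tag{6}$$
where
$$\alpha=2\pi_2\Big(\frac{(\theta+t)^2}{1-t}-\theta^2\Big),\qquad \beta=\pi_2\theta^4\Big(1-\frac{(1-\varepsilon^2)^2}{1-t}\Big).$$
Since $\pi_2\le2e^{-2}<\frac13$, $\theta+t\le1$ and $t\le\varepsilon^2\le\frac14$, we have
$$0\le\alpha\le1,\qquad \pi_2\theta^4\varepsilon^2\le\beta\le1 .\tag{7}$$
The negative term $-\beta\xi^2$ in (6) is what moves the threshold.

### Step 3. Summing over $x$ and $y$

**Lemma 4.** *Let $0<c\le1$, $0<\gamma\le c/60$ and $1\le\lambda\le1+\gamma^2$. Suppose that (1) and (5) hold with a function $f\ge0$ such that, for all $x\in[-1,1]$,*
$$\frac{f(x)+f(-x)}2\le e^{x^2/2}-cx^2,\qquad\frac{|f(x)-f(-x)|}2\le3|x| .\tag{8}$$
*Then recovery is impossible.*

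*Proof.* Let $\omega_n\to0$ bound the absolute error in (5). For a given $x$, put
$$g=e^{(1-c)x^2/2}+\omega_n\ge1,\qquad h=\frac{f(x)-f(-x)}{2g}.$$
As $e^{x^2/2}\le2$, we have $e^{x^2/2}-cx^2\le e^{x^2/2}(1-cx^2/2)\le e^{(1-c)x^2/2}$. So (8) gives $0\le f(\pm x)+\omega_n\le g(1\pm h)$. Hence $|h|\le\min(1,3|x|)$ and
$$\prod_{v\in S}K_v\le e^{\gamma n(1-c)x^2/2+o(n)}\prod_{v\in S}(1+hz_v).\tag{9}$$

The bound on $K$ given by (1) and (9) is a nonnegative function of $z$ alone. When $(\sigma,\tau)$ is uniform, so is $z$. We may therefore bound the sum in Lemma 3 by dropping the balance conditions and averaging over a uniform $z$, restricted to $|\sum_uz_u|\ge\eta n$. This restriction implies $x^2+y^2\ge\eta^2$.

By Hoeffding's inequality, $N$ independent signs of mean $h$ have average $y$ with probability at most $e^{-N(y-h)^2/2}$. The weight $2^{-n}\prod_{v\in S}(1+hz_v)$ makes the coordinates in $U$ uniform. Given these, it makes the coordinates in $S$ independent with mean $h$. So each value of $(x,y)$ contributes at most $e^{n\Phi/2+o(n)}$, where
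$$\Phi=\lambda(1-\gamma)^2x^2+\lambda\gamma^2y^2+\gamma(1-c)x^2-(1-\gamma)x^2-\gamma(y-h)^2 .$$
Using $\lambda(1-\gamma)^2\le1-2\gamma+2\gamma^2$ and $\lambda\le2$, we get
$$\Phi\le2\gamma^2(x^2+y^2)-\gamma\big(cx^2+(y-h)^2\big).$$
Since $|h|\le3|x|$,
$$x^2+y^2\le19x^2+2(y-h)^2\le\frac{20}{c}\big(cx^2+(y-h)^2\big).$$
As $c/20\ge3\gamma$, it follows that $\Phi\le-\gamma^2(x^2+y^2)\le-\gamma^2\eta^2$. There are at most $(n+1)^2$ values of $(x,y)$, so the sum in Lemma 3 tends to $0$. $\blacksquare$

### Conclusion

By (6), the even part of $f$ is $\cosh(\mu x)-\beta x^2\le e^{x^2/2}-\beta x^2$. Its odd part is $\sinh(\mu x)+\alpha x$, which is at most $3|x|$ in absolute value. So (8) holds with $c=\beta$.

It remains to choose $\gamma$. Let $\gamma\to0$ with $k$ fixed. Then $\theta\to k^{-1/2}$, uniformly over $1\le\lambda\le1+\gamma^2$, and the lower bound for $\beta$ in (7) tends to
$$\tfrac18e^{-k}\big(1-k^{-1/2}\big)^2>0 .$$
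So we can fix $\gamma>0$ with $\gamma^2<k-1$ such that $\gamma\le\beta/60$ throughout this range of $\lambda$. Lemma 4 proves Theorem 1 with $\Delta_k=\gamma^2$. $\blacksquare$

## 3. A gap that does not vanish: proof of Theorem 2

Rows of size two are rare when $k$ is large, so we now act on rows of typical size. The aim is again to reduce the agreement among the neighbours of $v$.

Keep the notation above, with $\gamma\le\frac12$ and $1\le\lambda\le1+\gamma^2$, so that $\frac12\le\mu\le1$. Call $d$ *typical* if $\kappa/2\le d\le2\kappa$. For such $d$ we have
$$d\ge k/4,\qquad \tfrac14\le d\theta^2\le2 .$$
Let $M$ be a sum of $d$ independent signs of mean $\theta$. Let $D$ be the event $M\le-2\sqrt d$, and put $p_d=\Pr(D)$.

For typical $d$, the mean of $M$ is at most $\sqrt{2d}$, and its variance is $d(1-\theta^2)\ge d(1-2/k)$. By the Berry–Esseen theorem there are absolute constants $p_*>0$ and $k_0\ge16$ such that $p_d\ge p_*$ for all typical $d$ when $k\ge k_0$. By Chebyshev's inequality, $\sum_{d\text{ typical}}\pi_d\ge1-4/\kappa\ge\frac12$. Put $\delta=1/300$.

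> **Adversary.** If $\sigma$ is not balanced, do nothing. Otherwise act independently on each $v\in S$ whose row $A$ has a typical size $d$ and satisfies $M_v:=\sum_{u\in A}\sigma_u\sigma_v\le-2\sqrt d$. With probability $\delta(1-p_d)$, do the following.
>
> 1. Draw $M'$ from the law of $M$ conditioned on $D^c$.
> 2. Delete $(M'-M_v)/2$ uniformly chosen edges from $v$ to opposite-spin vertices of $A$.
> 3. Add the same number of edges from $v$ to uniformly chosen same-spin vertices of $U\setminus A$.

This rule is monotone, and it can be carried out for all large $n$. It preserves row sizes, so we take $Q=G(n,k/n)$. The pieces of the graph are independent as before, and (1) holds.

Given its size and its signed sum, the new row is uniform, by symmetry. So for typical $d$, (3) holds with $\ell(s)=\prod_i(1+\theta s_i)$ replaced by
$$\tilde\ell=\ell\cdot\big(1+\delta(p_d-\mathbf 1_D)\big).$$
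Both functions are probability densities with respect to the uniform measure on $\{\pm1\}^d$. Put $W_j=\sum_{|T|=j}\hat\ell(T)^2$, and define $\tilde W_j$ in the same way from $\tilde\ell$. The term (4) changes by $\pi_d\sum_{j\ge1}(\tilde W_j-W_j)\xi^j$. We need two estimates.

**The total change is small.** We have $|\tilde\ell-\ell|\le\delta\ell$. By Cauchy–Schwarz and Parseval,
$$\sum_j|\tilde W_j-W_j|\le\|\tilde\ell-\ell\|_2\,\|\tilde\ell+\ell\|_2\le3\delta\|\ell\|_2^2=3\delta(1+\theta^2)^d\le3e^2\delta\le\tfrac1{12}.$$

**The quadratic coefficient drops.** Write the mean of $s_1s_2$ under the density $\tilde\ell$ as $\theta^2-r$. Comparing the means of $M^2=d+\sum_{i\ne j}s_is_j$ under the two densities gives
$$d(d-1)\,r=\delta\big(\mathbb E[M^2\mathbf 1_D]-p_d\,\mathbb EM^2\big),$$
where the expectations are under $\ell$. Now $\mathbb EM^2\le d+d^2\theta^2\le3d$, while $M^2\ge4d$ on $D$. Therefore
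$$\delta p_*d\le d(d-1)\,r\le3\delta d .$$
In particular $0<r\le\frac1{4d}\le\theta^2$, and so
$$W_2-\tilde W_2=\binom d2\big(\theta^4-(\theta^2-r)^2\big)\ge\binom d2r\theta^2\ge\frac{\delta p_*d\theta^2}2\ge\frac{\delta p_*}8 .$$

Now sum over the typical $d$ with weights $\pi_d$. We find that (5) holds with $f\ge0$ given by
$$f(\xi)=e^{\mu\xi}+\sum_{j\ge1}a_j\xi^j,\qquad\sum_j|a_j|\le\frac1{12},\qquad a_2\le-c,\qquad c:=\frac{\delta p_*}{16}.$$
The odd part of $f$ is at most $3|x|$ in absolute value. Comparing Taylor coefficients gives $\cosh x+x^4/12\le e^{x^2/2}$, so the even part is at most
$$\cosh x-cx^2+\frac{x^4}{12}\le e^{x^2/2}-cx^2 .$$
Thus (8) holds with an absolute constant $c$. Lemma 4 with $\gamma=c/60$ proves Theorem 2, with $\Delta=(c/60)^2$. $\blacksquare$

Together with the algorithm of [MPW], this shows that for large $k$ the threshold in $\lambda$ against monotone adversaries lies between two absolute constants, both strictly greater than $1$. I have not tried to optimize $\Delta$, and the argument does not determine the exact threshold.
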